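\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{The Shephard--Todd--Chevalley Theorem Fails for Semisimple Hopf Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

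\begin{document}

\begin{abstract}
We study when the invariant ring of a semisimple Hopf algebra $H$ acting on an Artin--Schelter regular algebra $A$ is again regular. We extend the Kirkman--Kuzmanovich--Zhang condition of being generated by quasi-reflections from groups to Hopf algebras, and show that it is necessary for regularity. Our main result is that it is not sufficient, even when $A$ is a quantum polynomial ring. We construct a Hopf algebra of dimension $648$ which is generated by quasi-reflections and acts on a three-dimensional Sklyanin algebra, and whose invariant ring is the singular hypersurface $XY=Z^2(Z-W^2)$. The McKay quiver of this action is not the McKay quiver of any finite group. We also give a necessary and sufficient condition for regularity in terms of the quiver algebra Morita equivalent to $A\hash H$.
\end{abstract}
\maketitle

\section{Introduction}

The Shephard--Todd--Chevalley Theorem states that the invariant ring of a finite linear group is a polynomial ring precisely when the group is generated by reflections. It shows that the regularity of an invariant ring can be decided in codimension one.

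In noncommutative invariant theory, one considers instead an Artin--Schelter (AS) regular algebra $A$ with an action of a semisimple Hopf algebra $H$. When $H=\Bbbk G$ and $A$ is a quantum polynomial ring of dimension $n$, Kirkman--Kuzmanovich--Zhang \cite{KKZ1} called $g\in G$ a \emph{quasi-reflection} if its trace series has a pole of order $n-1$ at $t=1$. They conjectured that $A^G$ is AS regular if and only if $G$ is generated by quasi-reflections, and proved this for skew polynomial rings \cite{KKZ3}.

There are also Hopf algebras, not group algebras, for which $A^H$ is AS regular. These \emph{reflection Hopf algebras} have been studied extensively \cite{KKZ2,KKZ4,FKMW,KZ,BR,Cr2}, and finding a Shephard--Todd--Chevalley Theorem for them is one of the main problems in the subject; see \cite{Ki} and the introductions of \cite{FKMW,Cr2}. In this paper we show that the direct generalisation of the theorem is false.

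A Hopf algebra has no distinguished basis, so we must first say what the generalisation is. The trace series is a linear function on $H$, and its polar part of order $n-1$ determines a central element $\rr\in H$. For a group acting on a quantum polynomial ring, $\rr$ is the sum of all the quasi-reflections. We say that $H$ is \emph{generated by quasi-reflections} if the trivial representation is the only irreducible representation on which $\rr$ acts by the scalar $\varepsilon(\rr)$. For groups, this is the condition of Kirkman--Kuzmanovich--Zhang. In general, it implies that $\rr$ lies in no proper Hopf subalgebra, and in no proper coideal subalgebra, of $H$. With this definition, one half of the classical theorem holds.

\begin{thm}[Theorem \ref{necessary}]
Suppose that the pair $(A,H)$ satisfies Hypothesis \ref{hyp}. If $A^H$ is AS regular, then $H$ is generated by quasi-reflections.
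\end{thm}

Our main result is that the other half fails.

\begin{thm}[Theorem \ref{main}]\label{intromain}
Let $\zeta$ be a primitive ninth root of unity, and let $A$ be the Sklyanin algebra
\[
A=\frac{\Bbbk\langle y_0,y_1,y_2\rangle}{\langle\, y_d^2+\zeta^{-1}y_{d+1}y_{d+2}+\zeta\, y_{d+2}y_{d+1}\mid d\in\ZZ/3\,\rangle}.
\]
There is a semisimple Hopf algebra $H$ of dimension $648$, acting homogeneously and faithfully on $A$, such that $H$ is generated by quasi-reflections and
\[
A^H\cong \Bbbk[X,Y,Z,W]/\langle XY-Z^2(Z-W^2)\rangle .
\]
In particular, $A^H$ has infinite global dimension.
\end{thm}

Adjoining variables gives counterexamples among quantum polynomial rings of every dimension $n\geqslant 3$. If we allow cubic AS regular algebras, there are also elementary counterexamples in which $H$ is commutative (Example \ref{downup}).

In \cite{Cr1}, Crawford described a quiver algebra $\Lambda$ which is Morita equivalent to $A\hash H$ and satisfies $e_0\Lambda e_0\cong A^H$. He observed that a Hopf action may have the same $\Lambda$ as a group action, so that questions about it reduce to questions about groups, and he applied this to several quantum Kleinian singularities. Our example shows that such a reduction is not always available for quantum polynomial rings.

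\begin{thm}[Theorem \ref{mckay}]
The adjacency matrix of the McKay quiver of the action in Theorem \ref{intromain} has $\sqrt[3]{3}$ as an eigenvalue. Hence this quiver is not the McKay quiver of any representation of a finite group.
\end{thm}

The algebra $\Lambda$ does detect regularity. By \cite{Cr1}, the GK dimension of $\Lambda/\langle e_0\rangle$ governs the Auslander map. We show that its projective dimension governs the regularity of $A^H$.

\begin{thm}[Theorem \ref{criterion}]
Suppose that $H$ acts homogeneously on a noetherian AS regular domain $A$. Then $A^H$ is AS regular if and only if $\Lambda/\langle e_0\rangle$ has projective dimension at most one over $\Lambda$.
\end{thm}

This last result is a short adaptation of classical arguments. One direction follows the proof of Chevalley's theorem in \cite[Chapter V, \S5]{Bou}. The other is modelled on the work of Buchweitz--Faber--Ingalls \cite{BFI} on reflection groups.

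To prove Theorem \ref{intromain}, we reverse the construction of \cite{Cr1}. We begin with a quiver with superpotential whose symmetry group is transitive on the vertices, and recover a Hopf action from it using Takeuchi's bismash product \cite{Ta}. The quiver we use comes from a three-block exceptional collection on a cubic surface \cite{KN}; its potentials are studied in \cite{AOU}. The quasi-reflections were suggested by the involutions of the Fermat cubic surface which fix a line. The proofs do not depend on this geometry.

We should be clear about the limits of these results. They say nothing against the conjecture for groups. They also leave open whether a more restrictive notion of quasi-reflection characterises regularity; see Remark \ref{open}.

\section{Preliminaries}

\subsection{Notations and conventions}
Throughout, $\Bbbk=\mathbb{C}$. Modules are graded left modules, and $h_M(t)$ is the Hilbert series of $M$. Paths in a quiver are composed from left to right. If $\Phi$ is a linear combination of paths, then $\partial_a\Phi$ is defined by $\Phi=\sum_a a\,\partial_a\Phi$, where $a$ runs over the arrows.

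\subsection{AS regular algebras}
A connected graded algebra $A\neq\Bbbk$ is \emph{AS regular} if it has finite global dimension, has finite GK dimension, and $\bigoplus_i\Ext^i_A(\Bbbk,A)$ is one-dimensional on each side. A \emph{quantum polynomial ring of dimension $n$} is a noetherian AS regular domain of global dimension $n$ with $h_A(t)=(1-t)^{-n}$.

We need the following facts from \cite{AS,ATV1,ATV2}. Suppose that $abc\neq0$ and $(3abc)^3\neq(a^3+b^3+c^3)^3$. Let $A$ be the \emph{Sklyanin algebra}, with generators $y_d$ and relations $ay_{d+1}y_{d+2}+by_{d+2}y_{d+1}+cy_d^2$, for $d\in\ZZ/3$.
\begin{enumerate}
\item[(S1)] $A$ is a Koszul quantum polynomial ring of dimension $3$.
\item[(S2)] $A$ has a nonzero central element $g$ which is a linear combination of the $y_d^3$ and of products of three distinct generators. The quotient $A/\langle g\rangle$ is a twisted homogeneous coordinate ring of the smooth cubic $E$ given by $abc(y_0^3+y_1^3+y_2^3)=(a^3+b^3+c^3)y_0y_1y_2$. In particular, it is a domain, and its degree $3$ part is the space of sections of a line bundle of degree $9$ on $E$.
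\end{enumerate}

\subsection{Hopf algebras and invariant rings}
Let $A$ be a noetherian AS regular domain, and let $H$ be a semisimple Hopf algebra such that $A$ is a graded $H$-module algebra. Put $R=A^H$ and $B=A\hash H$, and let $e_0\in H$ be the idempotent integral. Then $R\cong e_0Be_0$ is noetherian, and $A\cong Be_0$ is finitely generated over $R$ on each side \cite[Chapter 4]{Mo}. Since $R$ is a bimodule summand of $A$, we have the following.

\begin{lem}[{\cite[Lemmas 1.10 and 1.11]{KKZ1}; see also \cite{KZ}}]\label{free}
The ring $R$ is AS regular if and only if it has finite global dimension, and this holds if and only if $A$ is a free $R$-module.
\end{lem}

For an $H$-module $V$, write $P_V=A\otimes V$ and $M_V=e_0P_V$. The $P_V$ with $V$ irreducible are the indecomposable projective $B$-modules, up to a shift. As an $R$-module, $A$ is a direct sum of copies of the corresponding $M_V$, with $M_V$ occurring $\dim V$ times. We write $\Lambda$ for the basic algebra which is Morita equivalent to $B$, as in \cite{Cr1}. Its quiver is the McKay quiver of $A_1$ when $A$ is generated in degree one.

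For irreducible $V$, with character $\chi_V$, set
\[
m_V(t)=\sum_i \dim\Hom_H(V,A_i)\,t^i,\qquad f_V(t)=m_V(t)/h_R(t).
\]
Thus $m_V$ is the Hilbert series of $M_{V^*}$. Following the classical terminology, we call $f_V$ the \emph{fake degree} of $V$. The \emph{trace series} of $h\in H$ is
\[
\Tr_A(h,t)=\sum_i\operatorname{tr}(h|_{A_i})\,t^i=\sum_V\chi_V(h)\,m_V(t).
\]
These series are rational functions, because $\Bbbk$ has a finite $H$-equivariant free resolution over $A$. Since $0\leqslant m_V\leqslant h_A$ on $(0,1)$, the ratio $m_V/h_A$ is regular at $t=1$.

\begin{hypothesis}\label{hyp}
$A$ is a noetherian AS regular domain, $H$ is a semisimple Hopf algebra, and $A$ is a graded $H$-module algebra. For every irreducible $H$-module $V$, the value of $m_V/h_A$ at $t=1$ is $\dim V/\dim H$.
\end{hypothesis}

The last condition says that $A$ is asymptotically a multiple of the regular representation, and it implies that $H$ acts faithfully. It holds for faithful group actions \cite[\S1]{KKZ1}. It also holds whenever $A\hash H$ is prime, which is automatic for inner-faithful actions on PI algebras \cite[Theorem 1.4]{LZ}. We will verify it directly in our examples.

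\section{Quasi-reflections for Hopf actions}

\subsection{The reflection element}
Assume Hypothesis \ref{hyp}, and define scalars $\varrho_V$ by
\begin{equation}\label{expansion}
\frac{m_V(t)}{h_A(t)}=\frac{\dim V}{\dim H}+(1-t)\varrho_V+O\big((1-t)^2\big).
\end{equation}
We write $\varrho_0$ when $V$ is trivial. Let $\lambda=\sum_V\frac{\dim V}{\dim H}\chi_V$ be the normalised integral of $H^*$, and let $\varrho=\sum_V\varrho_V\chi_V$. Then
\[
\Tr_A(h,t)/h_A(t)=\lambda(h)+(1-t)\varrho(h)+O\big((1-t)^2\big).
\]

\begin{defn}\label{defn}
The \emph{reflection element} of the action is the unique $\rr\in H$ such that
\[
\lambda(\rr h)=\varrho(h)+\varrho(Sh)\qquad\text{for all }h\in H.
\]
It is central, and it acts on an irreducible module $V$ by the scalar $\rr_V=\frac{\dim H}{\dim V}(\varrho_V+\varrho_{V^*})$. We say that $H$ is \emph{generated by quasi-reflections} if $\rr_V\neq\varepsilon(\rr)$ for every nontrivial irreducible $V$.
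\end{defn}

The terminology is justified by the following result.

\begin{prop}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item Suppose that $H=\Bbbk G$ and that $A$ is a quantum polynomial ring. Then $\rr$ is the sum of the quasi-reflections in $G$, and $H$ is generated by quasi-reflections if and only if $G$ is.
\item If $H$ is generated by quasi-reflections, then no proper coideal subalgebra of $H$ contains $\rr$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\lambda(g)=\delta_{g,1}$, and $\varrho(g)=0$ unless $g$ is a quasi-reflection. If $g$ is a quasi-reflection, then $\Tr_A(g,t)=(1-t)^{1-n}(1-\xi t)^{-1}$ for a root of unity $\xi\neq1$ \cite[\S2]{KKZ1}. The series of $g^{-1}$ is the complex conjugate, so
\[
\varrho(g)+\varrho(g^{-1})=(1-\xi)^{-1}+(1-\xi^{-1})^{-1}=1.
\]
This proves the formula for $\rr$. Hence $\rr_V=\varepsilon(\rr)$ if and only if every quasi-reflection acts trivially on $V$. A nontrivial $V$ of this kind exists exactly when the normal subgroup generated by the quasi-reflections is proper.

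(2) Suppose that $\rr$ lies in a coideal subalgebra $K$. Since $\rr$ is central, it acts on $H\otimes_K\Bbbk$ by $\varepsilon(\rr)$. This module contains the trivial representation exactly once. It has dimension $\dim H/\dim K$, since $H$ is free over $K$ \cite{Sk}. If $K\neq H$, it therefore has a nontrivial irreducible summand.
\end{proof}

Dividing (\ref{expansion}) by the same expansion for the trivial representation gives $f_V(1)=\dim V$ and
\begin{equation}\label{slope}
f_V'(1)=\dim H\,(\varrho_0\dim V-\varrho_V),\qquad
f_V'(1)+f_{V^*}'(1)=\dim V\,\big(\varepsilon(\rr)-\rr_V\big).
\end{equation}
In particular, $H$ is generated by quasi-reflections if $f_V'(1)>0$ for all nontrivial irreducible $V$.

\begin{thm}\label{necessary}
Assume Hypothesis \ref{hyp}. If $A^H$ is AS regular, then $f_V'(1)>0$ for every nontrivial irreducible $V$. In particular, $H$ is generated by quasi-reflections.
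\end{thm}

\begin{proof}
By Lemma \ref{free}, the graded $R$-module $M_{V^*}$ is free, so $f_V$ is a polynomial with nonnegative coefficients. It is nonzero since $f_V(1)=\dim V$. It has no constant term since $A_0$ is the trivial representation.
\end{proof}

Our counterexamples will satisfy this stronger conclusion.

\subsection{A criterion in terms of $\Lambda$}

\begin{thm}\label{criterion}
Let $A$ be a noetherian AS regular domain which is a graded module algebra over a semisimple Hopf algebra $H$. The following are equivalent.
\begin{enumerate}
\item $A^H$ is AS regular.
\item $\Lambda/\langle e_0\rangle$ has projective dimension at most one over $\Lambda$.
\item For each nontrivial irreducible $V$, there is an $H$-module $U$ containing $V$ and a map $\varphi\colon P\to P_U$ of graded projective $B$-modules, such that $P$ is generated in positive degrees and $\varphi$ is bijective on $H$-invariants.
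\end{enumerate}
\end{thm}

\begin{proof}
By Morita equivalence, (2) says that $Be_0B$ is a projective $B$-module.

$(1)\Rightarrow(2)$: We first show that a nonzero graded submodule $J$ of $A$ has $e_0J\neq0$. Choose a homogeneous $0\neq a\in J$. Since $A$ is a domain, $h_{A/J}(t)\leqslant(1-t^{\deg a})h_A(t)$ on $(0,1)$. If $e_0J=0$, then $h_R\leqslant h_{A/J}$, so $h_R/h_A\to0$ as $t\to1$. This is impossible, because $A$ is finitely generated over $R$.

By Lemma \ref{free}, $e_0B$ is a free $R$-module, so $Be_0\otimes_Re_0B$ is a direct sum of shifts of the projective module $Be_0\cong A$. The kernel of the multiplication map $Be_0\otimes_Re_0B\to Be_0B$ is annihilated by $e_0$. Its projection to each summand is therefore zero, and so the map is an isomorphism.

$(2)\Rightarrow(3)$: Take $U=V$, and let $\varphi$ be the inclusion of $Be_0P_V$. This module is a summand of $Be_0B$, so it is projective. It vanishes in degree zero since $e_0V=0$.

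$(3)\Rightarrow(1)$: Suppose that $A$ is not free over $R$. Let $c$ be the least degree in which $\Tor_1^R(\Bbbk,M_V)$ is nonzero for some irreducible $V$. This $V$ is nontrivial, since otherwise $M_V=R$. By (3), $M_V$ is a summand of $M_U\cong e_0P$, which is a direct sum of modules $M_{V'}$ shifted into higher degrees. So some $\Tor_1^R(\Bbbk,M_{V'})$ is nonzero in a degree less than $c$, a contradiction. Now apply Lemma \ref{free}.
\end{proof}

For a classical reflection group, maps as in (3) are induced from multiplication by the equation of a reflecting hyperplane. The next two sections show that, for Hopf actions, the poles of the trace series do not guarantee that enough such maps exist.

\section{From quivers to Hopf actions}\label{construction}

Let $Q$ be a finite connected quiver with vertex set $\mathcal{X}$ and vertex idempotents $\ee_x$, and let $\Sigma=\Bbbk Q/I$, where $I$ is generated by homogeneous relations. Let $\cG$ be a finite group of graded automorphisms of $\Bbbk Q$ which permute the $\ee_x$ and preserve $I$. Suppose that $\cG$ has a subgroup $L$ which acts simply transitively on $\mathcal{X}$.

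Fix a vertex $o$, with stabiliser $K\leqslant\cG$, and identify $L$ with $\mathcal{X}$ via $l\mapsto l(o)$. Then
\[
A=\ee_o\Sigma=\bigoplus_{l\in L}\ee_o\Sigma\ee_l
\]
is an $L$-graded algebra, with product $a*b=a\cdot l(b)$ for $a\in\ee_o\Sigma\ee_l$. It is connected graded by path length, and $a\mapsto\sum_ll(a)$ identifies it with $\Sigma^L$.

Given a function $u\colon\mathcal{X}\to\Bbbk^\times$ with $u(o)=1$, let $n_u$ be the inner automorphism which multiplies each path from $x$ to $y$ by $u(x)^{-1}u(y)$. Let $\cN$ be the normal subgroup of $\cG$ consisting of elements of this form. Put $F=K/\cN$, and write $K_x$ and $F_x$ for the stabilisers of a vertex $x$. If $f\in\cG$ fixes the vertices $x$ and $y$, let
\[
T_f(x,y)=\sum_i\operatorname{tr}\big(f|_{\ee_x\Sigma_i\ee_y}\big)\,t^i.
\]

\begin{prop}\label{hopf}
There is a semisimple Hopf algebra $H$ of dimension $|\mathcal{X}||F|$ for which $A$ is a graded module algebra, with the following properties.
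\begin{enumerate}
\item $A^H=(\ee_o\Sigma\ee_o)^F$.
\item The irreducible $H$-modules are the modules $V(x,U)$, where $x$ runs over representatives of the $K$-orbits on $\mathcal{X}$, and $U$ is an irreducible $K_x$-module on which each $n_u\in\cN$ acts by $u(x)$. We have $\dim V(x,U)=[F:F_x]\dim U$, and the trivial module is $V(o,\Bbbk)$.
\item For $V=V(x,U)$,
\[
m_V(t)=\frac{1}{|F_x|}\sum_{f\in F_x}\overline{\chi_U(f)}\,T_f(o,x),
\]
where each summand is independent of the chosen lift of $f$ to $K_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\cG=LK$ and $L\cap K=1$, for $f\in K$ and $l\in L$ we can write $fl=(f\triangleright l)(f\triangleleft l)$ uniquely, with $f\triangleright l\in L$ and $f\triangleleft l\in K$. Let $\widetilde H$ be the bismash product \cite{Ta}. As an algebra, it is the skew group algebra $\Bbbk^{\mathcal{X}}\rtimes K$, so it is semisimple. If $\pi_l$ denotes the characteristic function of $l$, then its coalgebra structure is
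\[
\Delta(f\pi_l)=\sum_{mm'=l}f\pi_m\otimes(f\triangleleft m)\pi_{m'},\qquad\varepsilon(f\pi_l)=\delta_{l,1}.
\]
Let $K$ act naturally on $\ee_o\Sigma$, and let $\pi_l$ be the projection onto $\ee_o\Sigma\ee_l$. For $a\in\ee_o\Sigma\ee_m$, we have
\[
f(a*b)=f(a)\cdot(fm)(b)=f(a)*(f\triangleleft m)(b).
\]
Hence $A$ is an $\widetilde H$-module algebra.

Let $J$ be the ideal generated by the elements $n_u-\sum_lu(l)\pi_l$, for $n_u\in\cN$. It annihilates $A$ and lies in $\ker\varepsilon$. We have $n_u\triangleleft m=n_{u'}$, where $u'(m')=u(mm')/u(m)$. So, modulo $J\otimes\widetilde H+\widetilde H\otimes J$,
\[
\Delta(n_u)\equiv\sum_{m,m'}u(mm')\,\pi_m\otimes\pi_{m'}=\Delta\Big(\sum_lu(l)\pi_l\Big).
\]
Thus $J$ is a bi-ideal, and hence a Hopf ideal as $\widetilde H$ is finite-dimensional. Put $H=\widetilde H/J$.

An irreducible $\widetilde H$-module $V$ is supported on one $K$-orbit, and is induced from the irreducible $K_x$-module $U=\pi_xV$. It is annihilated by $J$ exactly when each $n_u$ acts on $U$ by $u(x)$. This proves (2). For fixed $x$ we have $\sum_U(\dim U)^2=|F_x|$, which gives $\dim H=|\mathcal{X}||F|$. Finally, $\Hom_H(V,A)=\Hom_{K_x}(U,\ee_o\Sigma\ee_x)$, and $\cN$ acts on $U$ and on $\ee_o\Sigma\ee_x$ by the same character. This gives (1) and (3).
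\end{proof}

\section{A Hopf action on a Sklyanin algebra}

\subsection{The superpotential}
Let $\zeta$ be a primitive ninth root of unity, and put $\omega=\zeta^3$. Let $Q$ have vertex set $\mathcal{X}=\ZZ/3\times\ZZ/3$, with an arrow
\[
a^b_{ij}\colon(b,i)\to(b+1,j)\qquad\text{for all }b,i,j\in\ZZ/3.
\]
We call the three vertices $(b,i)$, with $b$ fixed, the \emph{$b$th block}. We take $o=(0,0)$, and define
\[
\Phi=\sum_{b,i,j,k}\omega^{ijk}\,a^b_{ij}\,a^{b+1}_{jk}\,a^{b+2}_{ki},\qquad
\Sigma=\Bbbk Q/\langle\partial_a\Phi\mid a\text{ an arrow}\rangle.
\]

Let $\Pi$ be the group of permutations $(b,i)\mapsto(b+c,\,s_bi+n_b)$, where $c,n_b\in\ZZ/3$, $s_b=\pm1$ and $s_0s_1s_2=1$. It has order $324$. Let $\cG$ be the finite group of automorphisms $f$ of $\Bbbk Q$ such that:
\begin{itemize}
\item $f$ permutes the vertices by an element of $\Pi$;
\item $f$ sends each arrow to an arrow multiplied by an $18$th root of unity; and
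\item $f(\Phi)=\xi_f\Phi$, where $\xi_f=\pm1$.
\end{itemize}
These automorphisms preserve the relations of $\Sigma$. Besides the rotation $a^b_{ij}\mapsto a^{b+1}_{ij}$, the group $\cG$ contains the following elements.
\begin{itemize}
\item $\tau_b$ sends $(b,i)$ to $(b,i+1)$ and fixes the other two blocks pointwise. It multiplies each $a^{b+1}_{jk}$ by $\omega^{jk}$, and permutes the remaining arrows.
\item $\sigma_b$ fixes the $b$th block pointwise, acts by $i\mapsto-i$ on the other two blocks, and permutes the arrows.
\item $\iota$ fixes the vertices and multiplies every arrow by $-1$.
\end{itemize}
Here $\xi_{\tau_b}=\xi_{\sigma_b}=1$ and $\xi_\iota=-1$.

\begin{lem}\label{group}
The natural map $\cG\to\Pi\times\{\pm1\}$ is surjective, with kernel $\cN$. Hence $F\cong S_3\times S_3\times\langle\iota\rangle$, where the two copies of $S_3$ permute blocks $1$ and $2$. The only vertex fixed by $F$ is $o$.
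\end{lem}

\begin{proof}
Surjectivity follows from the elements just listed, and $\cN$ clearly lies in the kernel. An element of the kernel multiplies $a^0_{ij}$, $a^1_{jk}$ and $a^2_{ki}$ by scalars satisfying $\alpha_{ij}\beta_{jk}\gamma_{ki}=1$ for all $i,j,k$. Put $u(1,j)=\alpha_{0j}$ and $u(2,k)=\gamma_{k0}^{-1}$. Taking $i=0$ gives $\beta_{jk}=u(2,k)/u(1,j)$. It follows that $u(1,j)/\alpha_{ij}=u(2,k)\gamma_{ki}$ depends only on $i$; call this $u(0,i)$. The element is then $n_u$.

An element of $\Pi$ fixes $o$ when $c=n_0=0$. It is then given by an arbitrary pair of affine maps of blocks $1$ and $2$, and it acts on block $0$ by the sign $s_1s_2$. The remaining claims follow.
\end{proof}

\begin{lem}\label{sklyanin}
There is a subgroup $L\cong\ZZ/3\times\ZZ/3$ of $\cG$ which acts on $\mathcal{X}$ by translations. The resulting algebra $A=\ee_o\Sigma$ is the Sklyanin algebra of Theorem \ref{intromain}, and $y_d$ has $L$-degree $(1,d)$.
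\end{lem}

\begin{proof}
The residue of $i^3$ modulo $9$ depends only on $i$ modulo $3$, so we may define
\[
\bar a^b_{ij}=\zeta^{(i+j)^3-i^3}a^b_{ij}.
\]
We have $\omega^{ijk}=\zeta^{-6ijk}$, and
\[
6ijk=(i+j+k)^3-(i+j)^3-(j+k)^3-(k+i)^3+i^3+j^3+k^3.
\]
Therefore
\[
\Phi=\sum_{b,i,j,k}\zeta^{-(i+j+k)^3}\,\bar a^b_{ij}\,\bar a^{b+1}_{jk}\,\bar a^{b+2}_{ki}.
\]
The maps $\bar a^b_{ij}\mapsto\bar a^{b+c}_{i+r,j+r}$ preserve this expression, and they form the required subgroup $L$.

Under the product $*$, the algebra $\ee_o\Bbbk Q$ is free on the elements $y_d=\bar a^0_{0d}$. Since $i+j+k\equiv(k-j)-(j-i)\pmod 3$, the element $\ee_o\Phi$ becomes
\[
\sum_dy_d\big(y_d^2+\zeta^{-1}y_{d+1}y_{d+2}+\zeta\,y_{d+2}y_{d+1}\big).
\]
This gives the stated relations. The parameters $(a,b,c)=(\zeta^{-1},\zeta,1)$ satisfy $abc=1$ and $a^3+b^3+c^3=0$, so (S1) and (S2) apply.
\end{proof}

For the rest of this section, $H$ is the Hopf algebra given by Proposition \ref{hopf}. Its dimension is $9\cdot72=648$.

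\subsection{Calculating the traces}
For $f\in\cG$, we regard $T_f$ as a matrix indexed by the vertices fixed by $f$. Let $N_f$ be the matrix of the same size whose $(x,y)$ entry is the eigenvalue of $f$ on the arrow $x\to y$, or zero if there is no such arrow. We write $N_f^*$ for its conjugate transpose.

\begin{lem}\label{koszul}
We have $T_f=\big(1-N_ft+\xi_fN_f^*t^2-\xi_ft^3\big)^{-1}$.
\end{lem}

\begin{proof}
Let $\mathcal{R}$ be the span of the $\partial_a\Phi$, and let $\mathcal{W}$ be the span of the $\ee_x\Phi$. Taking tensor products over $\Sigma_0$, we have a $\cG$-equivariant complex
\[
0\to\mathcal{W}\otimes\Sigma\to\mathcal{R}\otimes\Sigma\to\Sigma_1\otimes\Sigma\to\Sigma\to\Sigma_0\to0.
\]
Multiplying on the left by $\ee_o$ gives the Koszul complex of $A$, which is exact by (S1). Since $L$ is transitive on the vertices, the whole complex is exact.

Suppose that $f$ acts on an arrow $a\colon x\to y$ by the root of unity $\nu$. Then it acts on $\partial_a\Phi$, which spans $\ee_y\mathcal{R}\ee_x$, by $\xi_f\nu^{-1}$. It acts on $\ee_x\Phi$ by $\xi_f$. Now take the trace of $f$ on each $\ee_x(-)\ee_y$, noting that only fixed intermediate vertices contribute.
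\end{proof}

Put $v=t^3$. Replacing $f$ by $\iota f$ replaces $t$ by $-t$ in $T_f$, so it suffices to treat the nine conjugacy classes of $S_3\times S_3$.

\begin{lem}\label{traces}
Representatives of these classes have the following traces. The third column gives a common denominator for the entries of $T_f$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
f&\text{class sizes}&\text{denominator}&T_f(o,o)\\\hline
1&1&(1-v)^3&(1+v+v^2)/(1-v)^3\\
\tau_1,\ \tau_2&2,\ 2&1+v+v^2&(1-v)/(1+v+v^2)\\
\tau_1\tau_2&4&1-v&1/(1-v)\\
\sigma_0,\ \sigma_1,\ \sigma_2&9,\ 3,\ 3&(1-v)(1+v)^2&(1+v+v^2)/\big((1-v)(1+v)^2\big)\\
\sigma_1\tau_1,\ \sigma_2\tau_2&6,\ 6&1-v+v^2&(1-v)/(1-v+v^2)
\end{array}
\]
Moreover, as $t\to1$,
\begin{equation}\label{poles}
T_1(x,y)=\frac{1}{9(1-t)^3}+O\Big(\frac1{1-t}\Big),\qquad
T_{\iota\sigma_b}(x,y)=\frac{z(x)z(y)}{18(1-t)^2}+O\Big(\frac1{1-t}\Big).
\end{equation}
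Here $z=1$ on the $b$th block, and $z=-1$ on the other two vertices fixed by $\sigma_b$.
\end{lem}

\begin{proof}
We apply Lemma \ref{koszul} in each case.

First let $f=1$. On functions which are constant on each block, $N_1=3C$, where $C$ is a cyclic permutation matrix of order $3$. So $T_1=(1-Ct)^{-3}$ there. On the orthogonal complement, $N_1=N_1^*=0$ and $T_1=(1-v)^{-1}$. This gives the first formula in (\ref{poles}), and
\[
T_1(o,o)=\frac13\cdot\frac{1+7v+v^2}{(1-v)^3}+\frac23\cdot\frac1{1-v}=\frac{1+v+v^2}{(1-v)^3}.
\]

The element $\tau_1\tau_2$ fixes only block $0$, so $N_f=0$. In the second and fifth rows, the fixed vertices lie in two blocks, and
\[
T_f^{-1}=\begin{pmatrix}1-v&-t\Psi\\t^2\Psi^*&1-v\end{pmatrix},\qquad
T_f=\frac1{(1-v)^2+\kappa v}\begin{pmatrix}1-v&t\Psi\\-t^2\Psi^*&1-v\end{pmatrix},
\]
where $\Psi\Psi^*=\kappa$ is a scalar. For $\tau_b$, we have $\Psi=(\omega^{jk})_{j,k}$ and $\kappa=3$. For $\sigma_b\tau_b$, we have $\Psi=(1)$ and $\kappa=1$.

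Finally, let $f=\iota\sigma_b$. The fixed vertices are the $b$th block, $(b+1,0)$ and $(b+2,0)$. Every arrow between them has eigenvalue $-1$, and $\xi_f=-1$. On functions supported on the $b$th block with sum zero, $T_f^{-1}=1+v$. The orthogonal complement has an orthonormal basis given by the normalised characteristic function of that block, followed by the other two vertices. In this basis,
\[
T_f^{-1}=\begin{pmatrix}1+v&\sqrt3\,t&\sqrt3\,t^2\\ \sqrt3\,t^2&1+v&t\\ \sqrt3\,t&t^2&1+v\end{pmatrix}.
\]
The determinant is $(1+v)(1-v)^2$, which is asymptotic to $18(1-t)^2$ as $t\to1$. At $t=1$, the adjugate matrix is $(\sqrt3,-1,-1)^{\mathsf T}(\sqrt3,-1,-1)$. This gives the second formula in (\ref{poles}).

The diagonal cofactors are $1+v+v^2$, $1-v+v^2$ and $1-v+v^2$. It follows that every diagonal entry of the original $5\times5$ matrix $T_f$ equals $(1-v+v^2)/\big((1+v)(1-v)^2\big)$. Replacing $t$ by $-t$ gives the fourth row.
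\end{proof}

\subsection{$H$ is generated by quasi-reflections}
Let $\mathcal{S}\subset F$ be the set of the $15$ elements $\iota\sigma$, where $\sigma$ is an involution in $S_3\times S_3$. These are the conjugates of the $\iota\sigma_b$. Since $S_3\times S_3$ is generated by involutions and $(\iota\sigma_0)(\iota\sigma_1)(\iota\sigma_2)=\iota$, the set $\mathcal{S}$ generates $F$.

\begin{prop}\label{generated}
The pair $(A,H)$ satisfies Hypothesis \ref{hyp}, and $f_V'(1)>0$ for every nontrivial irreducible $H$-module $V$.
\end{prop}

\begin{proof}
Let $V=V(x,U)$, and choose lifts to $K_x$ of the elements of $F_x$, with $1$ lifting to $1$. Conjugation by $g\in K$ gives $T_{gfg^{-1}}(o,gx)=T_f(o,x)$. Changing the lift of $f$ by $n_u$ multiplies $T_f(o,x)$ by the root of unity $u(x)$.

By Lemma \ref{traces}, the series $T_f(o,x)$ therefore has at most a simple pole at $t=1$ unless $f=1$ or $f\in\mathcal{S}$. For $s\in\mathcal{S}\cap F_x$, its leading term is $c_s/\big(18(1-t)^2\big)$, where $|c_s|=1$, and $c_s=1$ if $x=o$. Proposition \ref{hopf}(3) and (\ref{poles}) now give
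\[
(1-t)^3m_V(t)=\frac{\dim U}{9|F_x|}+\frac{1-t}{18|F_x|}\sum_{s\in\mathcal{S}\cap F_x}c_s\overline{\chi_U(s)}+O\big((1-t)^2\big).
\]
The constant term is $\dim V/648$, so Hypothesis \ref{hyp} holds. Taking $V$ trivial gives $\varrho_0=15/(18\cdot72)$. By (\ref{slope}),
\[
f_V'(1)=\frac{36}{|F_x|}\Big(15\dim U-\sum_{s\in\mathcal{S}\cap F_x}c_s\overline{\chi_U(s)}\Big).
\]
This number is real, and each term in the sum has modulus at most $\dim U$.

Suppose that $x\neq o$. Then $F_x\neq F$ by Lemma \ref{group}. Since $\mathcal{S}$ generates $F$, the sum has fewer than $15$ terms, so $f_V'(1)>0$. Suppose instead that $x=o$ and $V$ is nontrivial. Then $U$ is a nontrivial representation of $F$, so some $s\in\mathcal{S}$ acts nontrivially on it. For this involution, $\chi_U(s)<\dim U$, and again $f_V'(1)>0$.
\end{proof}

\subsection{The invariant ring}
The traces already show that $A^H$ is not regular.

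\begin{prop}\label{hilbert}
Writing $w=t^6$, we have
\[
h_{A^H}(t)=\frac{1-w+w^2}{(1-w)^2(1-w^3)}.
\]
In particular, $A^H$ has infinite global dimension.
\end{prop}

\begin{proof}
By Proposition \ref{hopf}, $h_{A^H}$ is the average of $T_f(o,o)$ over $F$. Averaging over $\langle\iota\rangle$ extracts the part which is even in $v$. Taking the rows of the table in order gives
\[
36\,h_{A^H}=\frac{1+7w+4w^2}{(1-w)^3}+\frac{4(1+w-2w^2)}{1-w^3}+\frac4{1-w}+\frac{15}{(1-w)^2}+\frac{12(1-w)}{1-w^3},
\]
which simplifies to the stated formula. The Hilbert series of a noetherian connected graded algebra of finite global dimension is the reciprocal of a polynomial. However, $h_{A^H}$ vanishes when $w$ is a primitive sixth root of unity.
\end{proof}

We can also identify the ring itself.

\begin{prop}\label{ring}
The algebra $D=\ee_o\Sigma\ee_o$ is isomorphic to $\Bbbk[x_1,x_2,x_3,x_4]/\langle x_1^3+x_2^3+x_3^3+x_4^3\rangle$, and
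\[
A^H\cong\Bbbk[X,Y,Z,W]/\langle XY-Z^2(Z-W^2)\rangle,
\]
where $X,Y,Z,W$ have degrees $18,18,12,6$, respectively.
\end{prop}

\begin{proof}
By Lemma \ref{traces}, $h_D=(1-v^3)/(1-v)^4$. The four-dimensional space $D_3$ is spanned by the cycles $z_{jk}=a^0_{0j}a^1_{jk}a^2_{k0}$, and the relations of $\Sigma$ give $\sum_jz_{jk}=\sum_kz_{jk}=0$. So $D_3$ has a basis
\[
x_1=\sum\omega^{j+k}z_{jk},\quad x_2=\sum\omega^{-j-k}z_{jk},\quad x_3=\sum\omega^{j-k}z_{jk},\quad x_4=\sum\omega^{-j+k}z_{jk}.
\]
The group $S_3\times S_3$ acts by permuting the indices $j$ and $k$, so $D_3$ is an irreducible representation. The central element $g$ of (S2) has trivial $L$-degree, and so lies in $D_3$. The centre of $D$ is stable under $F$, and therefore contains all of $D_3$.

Let $D'$ be the commutative domain generated by the $x_i$, and let $\overline{D'}$ be its image in $A/\langle g\rangle$. The automorphism $y_d\mapsto\omega^dy_d$ acts on $E$ as a translation of order $3$; let $E'$ be the quotient elliptic curve. The image of $D_3$ is the space of invariant sections of a line bundle of degree $9$ on $E$. It is therefore a complete linear system of degree $3$ on $E'$, and ratios of its elements generate $\Bbbk(E')$. Hence $\overline{D'}$ is the homogeneous coordinate ring of a curve of genus one in the plane $g=0$.

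It follows that $D'$ has Krull dimension at least $3$. Since $\dim D_9=19<20$, the $x_i$ satisfy a cubic relation. So $D'$ is defined by a single irreducible form $\Theta$ of degree at most $3$. The restriction of $\Theta$ to the plane $g=0$ is nonzero and vanishes on a curve of genus one, so $\deg\Theta=3$. Comparing Hilbert series gives $D'=D$.

The form $\Theta$ is a semi-invariant of $S_3\times S_3$, so it is fixed by the commutator subgroup $\langle\tau_1,\tau_2\rangle$. This forces it to be a linear combination of the $x_i^3$. The $\sigma_b$ permute the $x_i$ by the three double transpositions. By Lemma \ref{traces}, $T_{\sigma_b}(o,o)=(1-v^3)/(1-v^2)^2$, so each $\sigma_b$ fixes $\Theta$. Thus $\Theta$ is a multiple of $\sum x_i^3$.

It remains to compute $D^F$. Put
\[
\alpha=x_1x_2,\quad\beta=x_3x_4,\quad\mu=x_1^3+x_2^3=-(x_3^3+x_4^3),\quad\delta=x_1^3-x_2^3,\quad\delta'=x_3^3-x_4^3.
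\]
The invariants of $\langle\tau_1,\tau_2\rangle$ form a free $\Bbbk[\alpha,\beta,\mu]$-module with basis $1,\delta,\delta',\delta\delta'$, and we have $\delta^2=\mu^2-4\alpha^3$ and $\delta'^2=\mu^2-4\beta^3$. The element $\sigma_0$ negates $\delta$ and $\delta'$. The element $\iota$ negates $\mu$, $\delta$ and $\delta'$. The element $\sigma_2$ swaps $\alpha$ and $\beta$, and fixes $\mu^2$ and $\delta\delta'$.

Hence $D^F$ is free over $\Bbbk[\alpha+\beta,\alpha\beta,\mu^2]$, with basis $1,\delta\delta'$. It is generated by
\[
W=\alpha+\beta,\qquad Z=\alpha^2+\alpha\beta+\beta^2,\qquad X,Y=\mu^2-2(\alpha^3+\beta^3)\pm\delta\delta',
\]
subject to the single relation $XY=4(\alpha^3-\beta^3)^2=4Z^2(4Z-3W^2)$. Rescaling the generators completes the proof.
\end{proof}

Combining Lemma \ref{sklyanin}, equation (\ref{slope}) and Propositions \ref{generated}--\ref{ring}, we obtain our main result.

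\begin{thm}\label{main}
The semisimple Hopf algebra $H$ has dimension $648$, acts homogeneously and faithfully on the Sklyanin algebra $A$, and is generated by quasi-reflections. The invariant ring $A^H$ is isomorphic to $\Bbbk[X,Y,Z,W]/\langle XY-Z^2(Z-W^2)\rangle$, and is not AS regular.
\end{thm}

\subsection{The McKay quiver}

\begin{thm}\label{mckay}
The adjacency matrix of the McKay quiver of $(A,H)$ has $\sqrt[3]3$ as an eigenvalue. Consequently, this quiver is not the McKay quiver of a representation of a finite group.
\end{thm}

\begin{proof}
Applying the construction of Section \ref{construction} to $\Bbbk Q$ identifies the $H$-module $A_1^{\otimes k}$ with the span of the paths of length $k$ starting at $o$. Let $c_k$ be the trace of $\sigma_1\pi_o$ on this module. It counts the closed paths of length $k$ at $o$ which use only vertices fixed by $\sigma_1$. These vertices are $o$, the three vertices of block $1$, and $(2,0)$. Therefore
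\[
\sum_kc_kt^k=\frac1{1-3t^3}.
\]

The adjacency matrix represents multiplication by $[A_1]$ on the representation ring of $H$. If $q$ is its characteristic polynomial, then $q([A_1])[A_1]^k=0$ for all $k$. So the sequence $(c_k)$ satisfies the linear recurrence defined by $q$, and hence $t^3-3$ divides $q(t)$.

For a finite group, the eigenvalues of the McKay quiver are character values, and so lie in a cyclotomic field. This is not true of $\sqrt[3]3$, since $\mathbb{Q}(\sqrt[3]3)$ is not a Galois extension of $\mathbb{Q}$.
\end{proof}

\begin{rem}\label{open}
A quasi-reflection in a group contributes an eigenvalue $n-1+\xi$ to the McKay quiver, where $\xi$ is a root of unity. In our example, the poles of order $n-1$ come instead from the matrices $N_{\iota\sigma_b}$, which are not normal and whose nonzero eigenvalues are the cube roots of $-3$. We do not know whether generation by quasi-reflections is sufficient for regularity when $A$ is a quantum polynomial ring and the representation ring of $H$ is commutative. Nor do we know whether a narrower definition, which allows only the classical eigenvalues, characterises regularity.
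\end{rem}

\section{Examples}

We first extend Theorem \ref{main} to higher dimensions.

\begin{example}
Let $(A,H)$ be as in Theorem \ref{main}, and let $n\geqslant3$. Let $H$ act on the quantum polynomial ring $A[z_4,\dots,z_n]$, with the new variables invariant. This multiplies $h_A$ and every $m_V$ by $(1-t)^{3-n}$. So Hypothesis \ref{hyp} still holds and $\rr$ is unchanged, while the invariant ring $A^H[z_4,\dots,z_n]$ is singular.

For $n\geqslant5$, we may instead take $z_4,\dots,z_n$ to generate a skew polynomial ring with generic parameters. This gives counterexamples which are not PI.
\end{example}

Outside the class of quantum polynomial rings, the failure already occurs for duals of group algebras.

\begin{example}\label{downup}
Let
\[
A=\Bbbk\langle x,y\rangle/\langle x^2y-yx^2,\ y^2x-xy^2\rangle.
\]
This down-up algebra is a noetherian AS regular domain of dimension $3$, with Hilbert series $(1-t)^{-2}(1-t^2)^{-1}$ \cite{KMP}.

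Let $\theta$ act on $\ZZ^4$ by $(p_1,p_2,p_3,p_4)\mapsto(p_3,p_4,p_1,p_2)$. Write $|p|=\sum p_i$ and $\delta(p)=p_1+p_2-p_3-p_4$. Send $x$ and $y$ to the elements $((1,0,0,0),\theta)$ and $((0,1,0,0),\theta)$ of $\ZZ^4\rtimes\langle\theta\rangle$. These satisfy the relations of $A$. The words in them are exactly the elements $(p,\theta^e)$ with $p\in\NN^4$ and $\delta(p)=e\in\{0,1\}$. Counting those with a given value of $|p|$ shows that they form a basis of $A$.

Fix $m\geqslant2$. Reducing modulo $m$ gives a grading of $A$ by the group
\[
\Gamma=\{(r,\theta^e)\in(\ZZ/m)^4\rtimes\langle\theta\rangle\mid e\in\{0,1\},\ \delta(r)\equiv e \bmod m\},
\]
which has order $2m^3$. This is equivalent to an action of $H=(\Bbbk\Gamma)^*$, whose irreducible modules are indexed by $\Gamma$.

Let $\gamma=(r,\theta^e)$, with $0\leqslant r_i<m$. The component $A_\gamma$ has a basis indexed by the vectors $r+mp$, where $p\in\NN^4$ and $\delta(p)=(e-\delta(r))/m$. If $c$ is the absolute value of this integer, then $A_\gamma$ has Hilbert series $t^{|r|}\eta_c(t^m)$, where
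\[
\eta_c(t)=\sum_{k\geqslant0}(k+1)(k+c+1)t^{2k+c}=\frac{t^c\big(1+c+(1-c)t^2\big)}{(1-t^2)^3}.
\]
At $t=1$, the ratio $\eta_c/\eta_0$ has value $1$ and derivative $0$. Hence $f_\gamma(1)=1$ for all $\gamma$, which gives Hypothesis \ref{hyp}, and $f_\gamma'(1)=|r|$.

If $r=0$, then $e\equiv0\bmod m$, and so $\gamma=1$. By (\ref{slope}), $H$ is therefore generated by quasi-reflections. However, $A^H$ is the commutative ring generated by $X=x^{2m}$, $Y=y^{2m}$, $Z=(xy)^m$ and $W=(yx)^m$, so
\[
A^H\cong\Bbbk[X,Y,Z,W]/\langle XY-ZW\rangle.
\]
\end{example}

\end{document}
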